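# Deconvolution for an atomic distribution: limit laws and exact minimax constants

Claude

*Autonomous unpublished manuscript*

**Abstract:** Suppose that $X_j=Y_j+\sigma Z_j$, $j=1,\dots,n$, are i.i.d., where $Z_j$ is standard normal and $Y_j$ is zero with probability $p$ and otherwise has density $f$. Van Es, Gugushvili and Spreij proved asymptotic normality of a plug-in estimator of $f(x)$ for smooth $f$, known $\sigma$ and a narrow range of bandwidths. We find its limit law for every density $f$, and we give a necessary and sufficient condition for this law to be the same as with known $p$. If $p>0$, the same law can be attained without knowing $\sigma$. On Hölder and Sobolev balls we determine the scales at which an estimator can be asymptotically normal about $f(x)$, and we find the exact asymptotics of the minimax risk. Not knowing $p$ and $\sigma$ costs nothing at $x\neq0$. At $x=0$, on a Sobolev ball of order $\beta$, it multiplies the root minimax risk by $2\beta$ and by $(2\beta+2)/3$, respectively.

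## 1. Introduction

Suppose that we observe i.i.d. random variables $X_j=Y_j+\sigma Z_j$, $j=1,\dots,n$. Here $\sigma>0$, the error $Z_j$ is standard normal and independent of $Y_j$, and $Y_j$ has the distribution $p\delta_0+(1-p)f(y)dy$ with $0\le p<1$. We are interested in the value of the density $f$ at a fixed point $x$. With the notation $\phi_\psi(t)=\int e^{ity}\psi(y)dy$, the characteristic function of an observation is
$$\phi_X(t)=\big(p+(1-p)\phi_f(t)\big)e^{-\sigma^2t^2/2}.\tag{1.1}$$

For $p=0$ this is the classical deconvolution problem. Its rates of convergence are found in [9], and its limit theory in [8]. Exact minimax constants are known for periodic Sobolev classes [6] and for supersmooth densities [3]. An unknown $\sigma$ slows the rates down, see [2].

The problem with an atom was introduced by van Es, Gugushvili and Spreij [7], and was treated for other error distributions in [14]. Optimal rates for the mean integrated squared error of $f$ and the mean squared error of $p$ were obtained in [11], with $\sigma$ known and without exact constants. Atoms of arbitrary latent distributions are estimated in [15]. In multiple testing $p$ is the proportion of true null hypotheses, and optimal rates for $p$ and $\sigma$ are given in [4], see also [13]. Related results for Lévy models with unknown volatility can be found in [1, 10, 16].

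We recall the estimator of [7]. By a *kernel* we mean a function $w(y)=\frac1{2\pi}\int e^{-ity}\phi_w(t)dt$, where $\phi_w$ is bounded, real and even, and vanishes outside $[-1,1]$. We write $w_h=h^{-1}w(\cdot/h)$. Let $\phi_{emp}$ be the empirical characteristic function. Given kernels $w,k$, bandwidths $h,g$ and $\epsilon_n\in(0,1)$, put
$$p_{ng}=\frac g2\int\phi_{emp}(t)e^{\sigma^2t^2/2}\phi_k(gt)dt,\qquad \hat p_{ng}=\min(p_{ng},1-\epsilon_n),$$
$$f^*_{nhg}(x)=\frac1{2\pi(1-\hat p_{ng})}\int e^{-itx}\big(\phi_{emp}(t)e^{\sigma^2t^2/2}-\hat p_{ng}\big)\phi_w(ht)dt.\tag{1.2}$$

The main result of [7], Theorem 2.5 there, says that $f^*_{nhg}(x)$ has the same normal limit as when $p$ is known. It assumes a finite second moment, integrability of $|t|^\gamma\phi_f(t)$ for some $\gamma>1+2\alpha$ (with $\alpha$ as in Condition 1.1 below), and a zero of order $\gamma$ of $\phi_k$ at the origin. It also requires $h^{-2}-g^{-2}\to\infty$, with both $\sigma^2/h^2$ and $\sigma^2/g^2$ lying between $\log n$ and $\log n+(1+2\alpha)\log\log n$.

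We remove these assumptions, and then also the knowledge of $\sigma$. The following conditions will be used.

**Condition 1.1.** *As $t\downarrow0$, $\phi_w(1-t)=At^\alpha+o(t^\alpha)$, where $A\ne0$ and $\alpha\ge0$.*

**Condition 1.2.** *As $t\downarrow0$, $\phi_k(1-t)=A't^{\alpha'}+o(t^{\alpha'})$, where $A'\ne0$ and $\alpha'\ge0$. Moreover, $\int\phi_k=2$.*

**Condition 1.3.** *It is known that $p\in[p_{\min},p_{\max}]\subset[0,1)$ and $\sigma\in[\sigma_{\min},\sigma_{\max}]\subset(0,\infty)$. If $\sigma_{\min}<\sigma_{\max}$, then $p_{\min}>0$.*

A parameter is known when its interval is a single point. The last requirement is needed for identifiability, since for $p=0$ a normal component can be moved from the noise into $f$.

To handle an unknown $\sigma$ we use the idea of [13] that the atom dominates (1.1) at high frequencies. Let $m=\lfloor\sqrt n\rfloor$, let $\phi_m$ be the empirical characteristic function of $X_1,\dots,X_m$, and let $g_0=4\sigma_{\max}/\sqrt{\log n}$. Fix a smooth probability density $\kappa$ supported in $[1/2,1]$, and put
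$$M_c(v)=\int\kappa(u)\operatorname{Re}\phi_m(cu/g_0)\,e^{vc^2u^2/(2g_0^2)}du,\qquad c\in\{\tfrac12,1\}.$$
We define pilot estimators $\tilde v$ of $\sigma^2$ and $\tilde p$ of $p$ as follows.

- If $\sigma$ is known, then $\tilde v=\sigma^2$.
- Otherwise let $v_0$ be the smallest median of $-2(g_0/u)^2\log|\phi_m(u/g_0)|$ for $u$ uniform on $[1/2,1]$, truncated to $[\sigma^2_{\min},\sigma^2_{\max}]$. Then $\tilde v$ is the smallest minimiser of $|M_1(v)-M_{1/2}(v)|$ over $v\in[\sigma^2_{\min},\sigma^2_{\max}]$ with $|v-v_0|\le Rg_0^2$, where $R=8\log(2/p_{\min})$.
- In both cases $\tilde p$ is $M_1(\tilde v)$ truncated to $[p_{\min},p_{\max}]$.

The estimator $\tilde f_{nh}(x)$ is defined by (1.2) with $\tilde v,\tilde p$ in place of $\sigma^2,\hat p_{ng}$, and with $\phi_{emp}$ computed from $X_{m+1},\dots,X_n$. Its bandwidth may depend on the pilot sample.

**Condition 1.4.** *The bandwidth $h$ is a function of $X_1,\dots,X_m$, and $h\sqrt{\log n}$ stays between two positive constants.*

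Section 2 contains the limit theorems and the minimax results. In Section 3 we evaluate the constants in several examples. The proofs are given in Section 4.

## 2. Main results

We begin with $f^*_{nhg}$. Put
$$a(h,v)=\frac{A\Gamma(\alpha+1)}{\pi v^{1+\alpha}}h^{1+2\alpha}e^{v/(2h^2)},\qquad a_n=a(h,\sigma^2),\qquad s_n=\frac{|a_n|}{\sqrt{2n}\,(1-p)}.$$
In this notation the conclusion of Theorem 2.5 of [7] is
$$s_n^{-1}\big(f^*_{nhg}(x)-\mathrm E[f^*_{nhg}(x)]\big)\xrightarrow{\mathcal D}N(0,1).\tag{2.1}$$
The effect of estimating $p$ is described by
$$b_n=\frac{A'\Gamma(\alpha'+1)}{\sigma^{2+2\alpha'}}g^{2+2\alpha'}e^{\sigma^2/(2g^2)},\qquad d_n=w_h(x)-f*w_h(x),\qquad u_n=\frac{b_nd_n}{a_n},$$
$$c_n=\operatorname{Re}\big\{e^{-ix/h}\phi_X(1/h-1/g)\big\},\qquad V_n=1-2c_nu_n+u_n^2.$$

**Theorem 2.1.** *Let $f$ be any density and assume Conditions 1.1 and 1.2. Let $h,g,\epsilon_n\to0$ and*
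$$n^{-1}b_n^2\log(1/\epsilon_n)\to0.\tag{2.2}$$

(i) *If $\liminf V_n>0$, then*
$$\frac{f^*_{nhg}(x)-\mathrm E[f^*_{nhg}(x)]}{s_n\sqrt{V_n}}\xrightarrow{\mathcal D}N(0,1).$$

(ii) *If $V_n\to0$, then the left-hand side of (2.1) tends to zero in probability.*

(iii) *The convergence (2.1) holds if and only if $V_n\to1$.*

The variance of $p_{ng}$ is asymptotic to $b_n^2/(2n)$, and $\epsilon_n$ may decrease arbitrarily slowly. Hence every $g\to0$ for which this variance vanishes is covered.

**Corollary 2.1.** *Assume in addition that $\alpha'=\alpha$. Then (2.1) holds if $h^{-2}-g^{-2}\to\infty$. For $x\ne0$ it holds whenever $g\ge h$. If $x=0$ and $g=h$, then $V_n\to(1-\pi A'w(0)/A)^2$.*

Under the conditions of [7] one has $b_n^2/n=O(1/\log n)$ and $\log(1/\epsilon_n)=o(\log n)$. Thus the first assertion contains the main theorem of that paper, where we take $\phi_k$ bounded and the constants at the edge of the support nonzero.

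Next we allow $\sigma$ to be unknown. The estimated standard deviation is $\tilde s_n=|a(h,\tilde v)|/(\sqrt{2n}(1-\tilde p))$.

**Theorem 2.2.** *Let $f$ be any density and assume Conditions 1.1, 1.3 and 1.4. Then $\tilde s_n/s_n\to1$ in probability, and*
$$s_n^{-1}\big(\tilde f_{nh}(x)-\mathrm E[\tilde f_{nh}(x)\mid X_1,\dots,X_m]\big)\xrightarrow{\mathcal D}N(0,1).$$

The centring here is conditional on the pilot sample. To centre at $f(x)$ we need smoothness, which we measure in one of two ways.

**Definition 2.1.** *In the Hölder case, $\beta>0$, $l=\lceil\beta\rceil-1$, and*
$$N(\psi)=\sup_{y\ne z}\frac{|\psi^{(l)}(y)-\psi^{(l)}(z)|}{|y-z|^{\beta-l}},\qquad\theta=\beta.$$
*In the Sobolev case, $\beta>1/2$, and*
$$N(\psi)^2=\frac1{2\pi}\int|t|^{2\beta}|\phi_\psi(t)|^2dt,\qquad\theta=\beta-\tfrac12.$$
*For fixed $L>0$, the set $\Theta$ consists of all $(p,\sigma,f)$ with $p,\sigma$ as in Condition 1.3 and $f$ a continuous density with $N(f)\le L$.*

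In both cases $N(\psi(x+h\,\cdot))=h^\theta N(\psi)$. Let $B(w)\in[0,\infty]$ be the supremum of $|\psi(0)-\int w\psi|$ over real, continuous, integrable $\psi$ with $N(\psi)\le1$. Then
$$|f*w_h(x)-f(x)|\le B(w)N(f)h^\theta.\tag{2.3}$$
By Taylor's formula or the Cauchy–Schwarz inequality, $B(w)$ is finite if $\phi_w$ is smooth and equals one near zero. Taking such a kernel and $h=1$ in (2.3), we see that $\sup f$, and hence $\int|\phi_f|^2$, is bounded on $\Theta$.

**Corollary 2.2.** *Assume the conditions of Theorem 2.1. Let $f$ be continuous, let $N(f)$, $B(w)$ and $B(w+k)$ be finite, and let $g=O(h)$. If $s_n/h^\theta\to\infty$, then Theorem 2.1 remains true with $f(x)$ in place of $\mathrm E[f^*_{nhg}(x)]$.*

Theorem 2.7 of [7] treats this centring for a kernel of order $l$ and $\beta>1+2\alpha$. Those two requirements are compatible only if $A=0$. Indeed, integrability of $y^lw(y)$ makes $\phi_w$ continuously differentiable $l$ times, so that $A\ne0$ forces $\alpha>l$ and $1+2\alpha>\beta$. Corollary 2.2 applies to every $\beta$, see Section 3.

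We now ask how small the scale of such a limit theorem can be. Call estimators $T_n$ *regular with scale $\tau_n$* if $(T_n-f_n(x))/\tau_n\xrightarrow{\mathcal D}N(0,1)$ under every sequence $(p_n,\sigma_n,f_n)\in\Theta$ for which $(f_n)$ is tight.

**Theorem 2.3.** *Assume Conditions 1.1 and 1.3, and let $B(w)<\infty$. For a bounded sequence $\tau_n>0$ the following are equivalent.*

(a) *$\tau_n(\log n)^{\theta/2}\to\infty$.*

(b) *$\tilde f_{nh}(x)$ is regular with scale $\tau_n$ for some $h$ satisfying Condition 1.4.*

(c) *Some sequence of estimators is regular with scale $\tau_n$.*

*If (a) holds, the bandwidth in (b) can be found by solving $\tilde s_n=\tau_n$.*

At the critical scale $(\log n)^{-\theta/2}$ the natural question is the best constant. Let $J\subset\{0,2\}$ contain $0$ exactly when $p$ is unknown, and $2$ exactly when $\sigma$ is unknown. Put
$$J(0)=J,\qquad J(x)=\emptyset\quad\text{for }x\ne0.$$
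Let $\mathcal S$ be the space of real, even Schwartz functions. For $I\subset\{0,2\}$, let $\mathcal P_I$ be the span of $t^j$, $j\in I$, with $\mathcal P_\emptyset=\{0\}$. Let $\mathcal S_I$ consist of those $\psi\in\mathcal S$ for which $\phi_\psi$ agrees on $[-1,1]$ with an element of $\mathcal P_I$. Define
$$C_I=\sup\{\psi(0):\psi\in\mathcal S_I,\ N(\psi)\le1\}.$$
This is a problem of optimal recovery. For the connection between such problems and minimax estimation see [5].

**Theorem 2.4.** *Assume Condition 1.3. Then $0<C_{J(x)}<\infty$, and*
$$\lim_{n\to\infty}\ \inf_{T_n}\ \sup_\Theta\Big(\frac{\log n}{\sigma^2}\Big)^{\theta}\mathrm E\big[(T_n-f(x))^2\big]=C_{J(x)}^2L^2,$$
*where the infimum is over all estimators. There is a kernel with $B(w)=C_{J(x)}$ and $w^{(j)}(0)=0$ for $j\in J(x)$. With this kernel and $h^2=\tilde v/(\log n-\sqrt{\log n})$, the limit is attained by $\tilde f_{nh}(x)$ truncated to $[0,\log n]$.*

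A bandwidth of this form was used in [3]. The theorem shows that at $x\ne0$ neither $p$ nor $\sigma$ needs to be known, even for the exact constant. The same constant governs confidence intervals.

**Corollary 2.3.** *Let $\varepsilon>0$. The interval centred at the estimator of Theorem 2.4 with half-length $(1+\varepsilon)C_{J(x)}Lh^\theta$ covers $f(x)$ with probability tending to one, uniformly on $\Theta$. Conversely, consider any intervals with uniform asymptotic coverage at least $1-\gamma$. Under some sequence in $\Theta$, their half-length exceeds $(1-\varepsilon)C_{J(x)}L(\sigma^2/\log n)^{\theta/2}$ with probability at least $1-2\gamma-o(1)$.*

Finally, we obtain exact constants for the two risks whose orders were found in [11].

**Theorem 2.5.** *In the Sobolev case, with $\sigma$ known and $p_{\min}<p_{\max}$,*
$$\lim_{n\to\infty}\inf_{T_n}\sup_\Theta\Big(\frac{\log n}{\sigma^2}\Big)^{\beta}\mathrm E\int(T_n-f)^2=(2\beta+1)L^2,$$
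$$\lim_{n\to\infty}\inf_{T_n}\sup_\Theta\Big(\frac{\log n}{\sigma^2}\Big)^{\beta+1/2}\frac{\mathrm E[(T_n-p)^2]}{(1-p)^2}=\pi(2\beta+1)L^2.$$

## 3. Examples

The kernels used in the simulations of [7] have $\phi_w(t)=(1-t^2)^2$ and $\phi_k(t)=\frac{693}8t^6(1-t^2)^2$ on $[-1,1]$. For them $\pi A'w(0)/A=46.2$. By Corollary 2.1, equal bandwidths leave the asymptotic standard deviation unchanged at every $x\ne0$, but multiply it by $45.2$ at $x=0$.

For a given $\beta$, take an integer $\nu>\beta$. On $[-1,1]$ let $\phi_w(t)=(1-t^{2\nu})^\nu$, and let $\phi_k(t)$ be the multiple of $t^{2\nu}(1-t^2)^\nu$ with integral two. Then $\alpha=\alpha'=\nu$ and both kernels are $O(|y|^{-1-\nu})$. Since $1-\phi_w$ and $\phi_k$ are $O(t^{2\nu})$ at zero, $B(w)$ and $B(w+k)$ are finite in both cases of Definition 2.1. These kernels can therefore be used in Corollary 2.2 and Theorem 2.3.

On Sobolev balls all the constants are explicit.

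**Proposition 3.1.** *In the Sobolev case,*
$$C_I=\frac1{\sqrt{\pi(2\beta-1)}}\prod_{j\in I}\frac{2\beta+j}{j+1}.$$
*Let $\phi_w(t)=1-|t|^{2\beta}Q(t)$ on $[-1,1]$, where $Q\in\mathcal P_I$ is chosen so that $\phi_w$ is orthogonal to $\mathcal P_I$. Then $B(w)=C_I$, and Condition 1.1 holds with $\alpha=0$.*

For $x\ne0$ the optimal kernel is the sinc kernel. The estimator of Theorem 2.4 then depends on neither $\beta$ nor $L$, so it is exactly minimax on all Sobolev balls at once.

**Proposition 3.2.** *In the Hölder case with integer $\beta$, the constant $C_\emptyset$ is the Favard constant*
$$F_\beta=\frac4\pi\sum_{i=0}^\infty\frac{(-1)^{i(\beta+1)}}{(2i+1)^{\beta+1}}\le\frac\pi2,$$
*while $C_{\{0\}}\ge\beta+1>F_\beta$.*

For example, for $L$-Lipschitz densities and $x\ne0$ the root minimax risk is asymptotic to $\frac\pi2L\sigma/\sqrt{\log n}$. In the remaining Hölder cases we do not have a closed form for $C_I$. All our results are asymptotic, and we have not studied their accuracy in finite samples.

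## 4. Proofs

The letter $K$ denotes positive constants that do not depend on $n$. In statements about $\Theta$, all estimates are uniform in the parameter. Put
$$W_{hv}(y)=\frac1{2\pi}\int e^{-ity}e^{vt^2/2}\phi_w(ht)dt.$$
The first lemma is the cosine approximation of [8], in a form that needs no moments.

**Lemma 4.1.** *Assume Condition 1.1. As $h\to0$, uniformly in $y\in\mathbb R$ and in $v$ from a compact subset of $(0,\infty)$,*
$$\Big|\frac{W_{hv}(y)}{a(h,v)}-\cos\frac yh\Big|\le o(1)+K\min(1,h|y|).$$

*Proof.* The substitution $ht=1-h^2u$ gives
$$W_{hv}(y)=\frac{h^{1+2\alpha}e^{v/(2h^2)}}\pi\int_0^{h^{-2}}\cos\Big(\frac yh-hyu\Big)\frac{\phi_w(1-h^2u)}{h^{2\alpha}}e^{-vu+vh^2u^2/2}du.$$
The factor multiplying the cosine is bounded by $Ku^\alpha e^{-vu/2}$. It converges to $Au^\alpha e^{-vu}$, whose integral is $A\Gamma(\alpha+1)v^{-1-\alpha}$. The cosine differs from $\cos(y/h)$ by at most $(2+u)\min(1,h|y|)$. Dominated convergence finishes the proof. □

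Thus $W_{hv}(x-X_1)/a(h,v)$ is bounded and differs from $\cos((X_1-x)/h)$ by $o(1)$ in mean square. Since $|\phi_X(t)|\le e^{-\sigma^2t^2/2}$, this cosine has mean $o(1)$ and variance $1/2+o(1)$. These facts hold uniformly over tight families of distributions with $\sigma\ge\sigma_{\min}$.

*Proof of Theorem 2.1.* Let $\hat f=n^{-1}\sum_jW_{h\sigma^2}(x-X_j)$. Then
$$f^*_{nhg}(x)=\frac{\hat f-\hat p_{ng}w_h(x)}{1-\hat p_{ng}},\qquad \mathrm E[\hat f]=pw_h(x)+(1-p)f*w_h(x).$$
By Lemma 4.1 applied to $k$, the estimator $p_{ng}$ is an average of i.i.d. variables that are bounded by $K|b_n|$ and equal $b_n(\cos(X_j/g)+o(1))$ in mean square. By the Riemann–Lebesgue lemma,
$$\bar p:=\mathrm E[p_{ng}]=p+\frac{1-p}2\int\phi_f(s/g)\phi_k(s)ds\to p.$$

Put $\xi=\hat f-\mathrm E[\hat f]$, $\zeta=p_{ng}-\bar p$ and $\bar f=(\mathrm E[\hat f]-\bar pw_h(x))/(1-\bar p)$. Direct calculation gives
$$f^*_{nhg}(x)-\bar f=\frac{\xi-d_n'(\hat p_{ng}-\bar p)}{1-\hat p_{ng}},\qquad d_n'=\frac{1-p}{1-\bar p}\,d_n.\tag{4.1}$$
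Let $S=(\xi-d_n\zeta)/(1-p)$ and $\bar s_n=s_n\sqrt{1+u_n^2}$. We have $\mathrm E(|\xi|+|d_n\zeta|)^2\le K\bar s_n^2$, and $\mathrm E[\zeta^2]\le Kb_n^2/n\to0$ by (2.2).

Consider the event $\{|\zeta|\le(1-p)/4\}$, with $n$ large. On it $\hat p_{ng}=p_{ng}\le(1+p)/2$, so (4.1) differs from $S$ by at most
$$K(|\xi|+|d_n\zeta|)(|\zeta|+|\bar p-p|).$$
On its complement the difference is at most $K\epsilon_n^{-1}(|\xi|+|d_n\zeta|)$, because $|\hat p_{ng}-\bar p|\le|\zeta|$. By Hoeffding's inequality the complement has probability at most $2e^{-n/(Kb_n^2)}$, which is $o(\epsilon_n^2)$ by (2.2). The Cauchy–Schwarz inequality now yields $\mathrm E|f^*_{nhg}(x)-\bar f-S|=o(\bar s_n)$. Since $\mathrm E[S]=0$, we obtain
$$\mathrm E[f^*_{nhg}(x)]=\bar f+o(\bar s_n),\qquad f^*_{nhg}(x)-\mathrm E[f^*_{nhg}(x)]=S+o_P(\bar s_n).\tag{4.2}$$

The product formula for cosines gives $\mathrm E[\cos((X_1-x)/h)\cos(X_1/g)]=c_n/2+o(1)$. Therefore $S/\bar s_n$ is $n^{-1/2}$ times a sum of centred, uniformly bounded i.i.d. variables, each with variance $V_n/(1+u_n^2)+o(1)$.

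Notice that $V_n\ge(|u_n|-1)^2$. If $\liminf V_n>0$, then $V_n/(1+u_n^2)$ is bounded away from zero, and Lindeberg's theorem gives (i). If $V_n\to0$, then $u_n$ is bounded, and Chebyshev's inequality gives (ii). Part (iii) follows by applying (i) and (ii) along subsequences on which $V_n$ converges in $[0,\infty]$. □

*Proof of Corollary 2.1.* The kernel $w$ is bounded and vanishes at infinity. By dominated convergence,
$$hd_n=w(x/h)-\int w((x-y)/h)f(y)dy\to w(0)1_{[x=0]}.$$
With $D=h^{-2}-g^{-2}\ge0$ we have
$$u_n=\frac{\pi A'}A\,hd_n\,(1+g^2D)^{1+\alpha}e^{-\sigma^2D/2}.$$
The product of the last two factors is at most $e^{-\sigma^2D/4}$ for large $n$. Hence $u_n\to0$ in the first two cases. In the third case $D=0$ and $c_n=1$. □

*Proof of Corollary 2.2.* Applying (2.3) to $w+k$ and to $w$, we get $\bar p-p=(1-p)\pi g\,f*k_g(0)=O(g^{\theta+1})$. Hence
$$\bar f-f(x)=\frac{(1-p)(f*w_h(x)-f(x))+(p-\bar p)(w_h(x)-f(x))}{1-\bar p}=O(h^\theta).$$
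The result follows from (4.2). □

Next we study the pilot estimators.

**Lemma 4.2.** *Assume Condition 1.3. There are events $\Omega_n$, determined by $X_1,\dots,X_m$, with $\mathrm P(\Omega_n)\ge1-2n^{-1/8}$, on which for large $n$*
$$|\tilde p-p|+g_0^{-2}|\tilde v-\sigma^2|\le Ke_n.$$
*Here $e_n$ is nonrandom, $e_n\to0$ for every fixed density $f$, and $e_n=O(g_0^{\theta+1})$ uniformly on $\Theta$.*

*Proof.* Let $\Omega_n$ be the event that $\int_0^1|\phi_m-\phi_X|(u/g_0)du\le n^{-1/8}$. The integral has expectation at most $m^{-1/2}\le2n^{-1/4}$, which gives the bound on $\mathrm P(\Omega_n)$. For $v\le\sigma_{\max}^2$ and $|t|\le1/g_0$ we have $e^{vt^2/2}\le n^{1/32}$.

Put $R=0$ if $\sigma$ is known. Define $\Lambda(\lambda)=\int\kappa(u)e^{\lambda u^2}du$ and
$$e_n=n^{-1/16}+\sup_{|\lambda|\le R,\ c\in\{1/2,1\}}\Big|\int\kappa(u)e^{\lambda c^2u^2}\operatorname{Re}\phi_f(cu/g_0)du\Big|.$$
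Let $v\le\sigma_{\max}^2$ be such that $\lambda=(v-\sigma^2)/(2g_0^2)$ lies in $[-R,R]$. By (1.1), on $\Omega_n$,
$$M_c(v)=p\Lambda(c^2\lambda)+O(e_n).\tag{4.3}$$

For fixed $f$, the Riemann–Lebesgue lemma gives $e_n\to0$. To bound $e_n$ on $\Theta$, write the integral in its definition as $\int H(s)\phi_f(s/g_0)ds$. The functions $H$ are even, are supported in $1/4\le|s|\le1$, and have uniformly bounded derivatives of each order. In the Sobolev case the Cauchy–Schwarz inequality bounds the integral by $Kg_0^{\beta+1/2}$. In the Hölder case it equals $g_0\int f(g_0z)\phi_H(z)dz$. All moments of $\phi_H$ vanish, so Taylor's formula bounds it by $Kg_0^{\beta+1}$.

If $\sigma$ is known, (4.3) with $\lambda=0$ finishes the proof. Suppose that it is unknown. On $\Omega_n$,
$$\int_{1/2}^1\big|\phi_m(u/g_0)e^{\sigma^2u^2/(2g_0^2)}-p\big|du\le n^{-1/16}+\int_{1/2}^1|\phi_f(u/g_0)|du\to0.$$
The convergence is uniform on $\Theta$, because $\int|\phi_f|^2$ is bounded there. Hence for large $n$ and more than half of all $u\in[1/2,1]$,
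$$p_{\min}/2\le|\phi_m(u/g_0)|e^{\sigma^2u^2/(2g_0^2)}\le2.$$
Taking logarithms gives $|v_0-\sigma^2|\le Rg_0^2$.

Consequently $\sigma^2$ belongs to the set over which $\tilde v$ minimises, and (4.3) holds throughout that set. At $v=\sigma^2$ the criterion is $O(e_n)$. So $\tilde\lambda=(\tilde v-\sigma^2)/(2g_0^2)$ satisfies
$$p\,|\Lambda(\tilde\lambda)-\Lambda(\tilde\lambda/4)|=O(e_n).$$
Since $\Lambda'\ge e^{-R}/4$ on $[-R,R]$ and $p\ge p_{\min}>0$, we get $\tilde\lambda=O(e_n)$. Then (4.3) gives $M_1(\tilde v)=p+O(e_n)$. □

Write $\mathrm E_m$ for expectation given $X_1,\dots,X_m$. Notice that
$$\tilde f_{nh}(x)=\frac1{1-\tilde p}\Big(\frac1{n-m}\sum_{j>m}W_{h\tilde v}(x-X_j)-\tilde pw_h(x)\Big).\tag{4.4}$$

*Proof of Theorem 2.2.* Given the pilot sample, the terms in (4.4) are i.i.d. Lemma 4.1, the remarks following it and the Berry–Esseen inequality yield
$$\tilde s_n^{-1}\big(\tilde f_{nh}(x)-\mathrm E_m[\tilde f_{nh}(x)]\big)\xrightarrow{\mathcal D}N(0,1).\tag{4.5}$$
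The same argument applies under any sequence in $\Theta$ with tight $(f_n)$. Furthermore,
$$\frac{\tilde s_n}{s_n}=\frac{1-p}{1-\tilde p}\Big(\frac{\sigma^2}{\tilde v}\Big)^{1+\alpha}e^{(\tilde v-\sigma^2)/(2h^2)}.$$
This tends to one in probability by Lemma 4.2, since $h$ and $g_0$ are of the same order. □

**Lemma 4.3.** *Assume Conditions 1.3 and 1.4, and let $B(w)<\infty$. On $\Omega_n$, uniformly on $\Theta$,*
$$\big|\mathrm E_m[\tilde f_{nh}(x)]-f(x)\big|\le h^\theta\Big(B(w)L+K\sum_{j\in J}|w^{(j)}(x/h)|+Kh^{1/2}\Big).$$

*Proof.* Put $\lambda=(\tilde v-\sigma^2)/(2h^2)$. By Lemma 4.2, both $\lambda$ and $\tilde p-p$ are $O(h^{\theta+1})$. For $|ht|\le1$,
$$\phi_X(t)e^{\tilde vt^2/2}-\tilde p=(p-\tilde p)+p\lambda h^2t^2+(1-p)\phi_f(t)+O\big(\lambda^2+|\lambda\phi_f(t)|\big).$$
Since $\int_{|t|\le1/h}|\phi_f|\le Kh^{-1/2}$, it follows that
$$(1-\tilde p)\mathrm E_m[\tilde f_{nh}(x)]=\frac{p-\tilde p}hw\Big(\frac xh\Big)-\frac{p\lambda}hw''\Big(\frac xh\Big)+(1-p)f*w_h(x)+O(h^{\theta+1/2}).$$
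The first term vanishes if $0\notin J$, and the second vanishes if $2\notin J$. Now divide by $1-\tilde p\ge1-p_{\max}$, and use (2.3) and the boundedness of $f$. □

All our lower bounds come from the next lemma. Matching characteristic functions at low frequencies around a heavy-tailed density is a known device, see [4, 9]. Here the perturbation is an arbitrary element of $\mathcal S_{J(x)}$, and the construction loses no constant factor.

**Lemma 4.4.** *Let $\psi\in\mathcal S_{J(x)}$ satisfy $N(\psi)<L$, and write $\phi_\psi(t)=\gamma_0+\gamma_2t^2$ on $[-1,1]$. Let $p,\sigma$ be the midpoints of their intervals, and let $\omega^2=(\log n+\sqrt{\log n})/\sigma^2$. For large $n$ there are $(p_\pm,\sigma_\pm,f_\pm)\in\Theta$ with the following properties.*

(i) *The total variation distance between the two laws of the sample tends to zero.*

(ii) *The sequences $f_\pm$ are tight, $\sigma_\pm\to\sigma$, and $p_\pm=p\mp(1-p)\gamma_0\omega^{-\theta-1}$.*

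(iii) *With $\psi_\omega(y)=\omega^{-\theta}\psi(\omega(y-x))$, we have $f_+-f_-=2\psi_\omega+O(\omega^{-\theta-1})$, both uniformly and in $L^2$.*

*Proof.* The function
$$\rho_0(y)=\frac1{2\pi}\Big(\frac{\sin^2y}{y^2}+\frac{\cos^2y}{(y-\pi/2)^2}\Big)$$
is a density. It lies between two positive multiples of $(1+y^2)^{-1}$, and its Fourier transform vanishes outside $[-2,2]$. Put $f_0(y)=\varepsilon\rho_0(\varepsilon y)$, where $\varepsilon\le1/2$ is fixed and so small that $N(f_0)<L-N(\psi)$.

Fix a sign and define $p_\pm$ as in (ii). Let
$$\delta=\pm2(1-p)\gamma_2\omega^{-\theta-3}/p,\qquad\sigma_\pm^2=\sigma^2+\delta,$$
with $\delta=0$ if $\gamma_2=0$. By the definition of $J(x)$, only unknown parameters are changed, so $p_\pm$ and $\sigma_\pm$ lie in their intervals for large $n$.

Let $\chi$ be smooth and even, equal to one on $[-1,1]$ and supported in $[-2,2]$. Define $r_1,r_2$ by
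$$\phi_{r_1}(t)=\phi_{f_0}(t)(e^{\delta t^2/2}-1),\qquad\phi_{r_2}(t)=\frac p{1-p}\Big(e^{\delta t^2/2}-1-\frac{\delta t^2}2\Big)\chi(t/\omega),$$
and put
$$f_\pm=\frac{1-p}{1-p_\pm}\,(f_0\pm\psi_\omega+r_1+r_2).$$
For $|t|\le\omega$ we have $\phi_{\psi_\omega}(t)=\omega^{-\theta-1}(\gamma_0+\gamma_2t^2/\omega^2)$, because either $x=0$ or $\gamma_0=\gamma_2=0$. Substitution gives
$$p_\pm+(1-p_\pm)\phi_{f_\pm}(t)=\big(p+(1-p)\phi_{f_0}(t)\big)e^{\delta t^2/2},\qquad|t|\le\omega.\tag{4.6}$$
Taking $t=0$ shows that $\int f_\pm=1$.

The function $r_1$ is the convolution of $f_0$ with the inverse Fourier transform of $(e^{\delta t^2/2}-1)\chi(t)$. All Schwartz seminorms of the latter are $O(\delta)$. Since $\delta\omega^2=O(\omega^{-\theta-1})$, the function $r_2$ has the form $\omega^{-2\theta-1}G_n(\omega y)$, with $G_n$ bounded in Schwartz space. Therefore
$$|r_1|+|r_2|\le K\omega^{-\theta-1}f_0,\qquad N(r_1)+N(r_2)\to0.$$
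Also $|\psi_\omega|\le K\omega^{-\theta}f_0$ and $N(\psi_\omega)=N(\psi)$. Hence $f_0/2\le f_\pm\le2f_0$ and $N(f_\pm)\le L$ for large $n$. This proves membership of $\Theta$, and also (ii) and (iii).

Let $q_\pm$ and $q$ be the densities of $X_1$ under $(p_\pm,\sigma_\pm,f_\pm)$ and $(p,\sigma,f_0)$. Let $D=\phi_{q_\pm}-\phi_q$. By (4.6), $D$ vanishes on $[-\omega,\omega]$. Since $\phi_{f_0}$ vanishes outside $[-1,1]$, the function $D$ is smooth, and
$$|D(t)|+|D'(t)|\le K|t|e^{-(\sigma^2-|\delta|)t^2/2},\qquad|t|\ge\omega.$$
As $q(y)\ge K^{-1}(1+y^2)^{-1}$, Parseval's identity gives
$$\int\frac{(q_\pm-q)^2}q\le K\int(|D|^2+|D'|^2)\le K\omega e^{-(\sigma^2-|\delta|)\omega^2}=o(1/n).$$
Thus the $\chi^2$-divergence of each $n$-fold product from that of $q$ tends to zero, which implies (i). □

*Proof of Theorem 2.3.* Assume (a). As $h$ runs from $(\tilde v/(2\log n))^{1/2}$ to $(2\tilde v/\log n)^{1/2}$, the quantity $\tilde s_n$ decreases continuously from $n^{1/2+o(1)}$ to $n^{-1/4+o(1)}$. Since $\tau_n=n^{o(1)}$, the equation $\tilde s_n=\tau_n$ has a unique solution in this range for large $n$. This solution satisfies Condition 1.4. By Lemma 4.3 the conditional bias is $O(h^\theta)=o(\tau_n)$ on $\Omega_n$, so (4.5) gives (b).

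Clearly (b) implies (c). Assume (c), and apply Lemma 4.4 to some $\psi\in\mathcal S_\emptyset$ with $\psi(0)>0$ and $N(\psi)<L$. By part (i) of that lemma, both $(T_n-f_+(x))/\tau_n$ and $(T_n-f_-(x))/\tau_n$ tend to $N(0,1)$ under the parameters with the plus sign. Their difference is nonrandom, so it must tend to zero. By part (iii) this is (a). □

We turn to the optimal kernels. Suppose that $w^{(j)}(0)=0$ for $j\in I$, which means that $\phi_w$ is orthogonal to $\mathcal P_I$ on $[-1,1]$. Then $\int w\psi=0$ for $\psi\in\mathcal S_I$, and hence
$$C_I\le B(w).\tag{4.7}$$
Such a $\phi_w$ can be chosen smooth and equal to one near zero, so $C_I<\infty$. Clearly $C_I\ge C_\emptyset>0$.

Fix $\rho\in\mathcal S$ with $\rho(0)=1$ and with $\phi_\rho\ge0$ supported in $[-1,1]$, so that $|\rho|\le1$. In the Hölder case, if $\psi$ is smooth and bounded together with all its derivatives, then Leibniz's rule gives
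$$N(\rho(\varepsilon\,\cdot)\psi)\le N(\psi)+o(1),\qquad\varepsilon\to0.\tag{4.8}$$

**Lemma 4.5.** *There is a kernel with $B(w)=C_I$ and $w^{(j)}(0)=0$ for $j\in I$.*

*Proof.* The Sobolev case is covered by Proposition 3.1, which is proved below. Consider the Hölder case.

Take $\psi\in\mathcal S$ and $P\in\mathcal P_I$, and put $d=\int_{-1}^1|\phi_\psi-P|$. Let $0\le\chi_\eta\le1$ be smooth and even, supported in $[-1,1]$ and equal to one on $[-1+\eta,1-\eta]$. Define $r\in\mathcal S$ by $\phi_r=\chi_\eta(\phi_\psi-P)$. Then $|r(0)|\le d/(2\pi)$ and $N(r)\le d/\pi$. The function $(\psi-r)(\cdot/(1-\eta))$ belongs to $\mathcal S_I$, so
$$|\psi(0)-r(0)|\le C_I(1-\eta)^{-\theta}\big(N(\psi)+d/\pi\big).$$
Letting $\eta\to0$ and minimising over $P$, we obtain
$$|\psi(0)|\le C_IN(\psi)+K\inf_{P\in\mathcal P_I}\int_{-1}^1|\phi_\psi-P|.$$

Regard $\psi(0)$ as a linear functional of the pair $(\psi,\phi_\psi|_{[-1,1]})$ in the product of $\mathcal S$ and the even part of $L^1[-1,1]$. The right-hand side above defines a seminorm on this product. By the Hahn–Banach theorem,
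$$\psi(0)=\ell(\psi)+\frac1{2\pi}\int_{-1}^1\phi_w\phi_\psi,$$
where $|\ell(\psi)|\le C_IN(\psi)$ and $\phi_w$ is bounded, real, even and orthogonal to $\mathcal P_I$. Thus
$$\Big|\psi(0)-\int w\psi\Big|\le C_IN(\psi),\qquad\psi\in\mathcal S.$$
Taking even parts extends this to all real Schwartz functions.

Finally, let $\psi$ be continuous and integrable. Mollifying $\psi$ does not increase $N$. Multiplying the result by $\rho(\varepsilon\,\cdot)$ gives a Schwartz function, to which (4.8) applies. These approximations converge to $\psi$ at zero and in $L^1$, and $w$ is bounded. Hence $B(w)\le C_I$, and (4.7) gives equality. □

*Proof of Proposition 3.1.* Write $Q(t)=\sum_{j\in I}q_jt^j$. The orthogonality conditions read
$$\int_0^1t^{2\beta+j}Q(t)dt=\frac1{j+1},\qquad j\in I.$$
Their matrix is a Gram matrix, so they determine $Q$. By the Cauchy–Schwarz inequality,
$$\pi B(w)^2\le\int_0^\infty\frac{(1-\phi_w(t))^2}{t^{2\beta}}dt=\sum_{j\in I}\frac{q_j}{j+1}+\frac1{2\beta-1}=G(0),$$
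where
$$G(z)=\sum_{j\in I}\frac{q_j}{z+j+1}-\frac1{z-2\beta+1}.$$
The orthogonality conditions say that $G(2\beta+j)=0$ for $j\in I$. Therefore
$$G(z)=\frac c{z-2\beta+1}\prod_{j\in I}\frac{z-2\beta-j}{z+j+1}.$$
The residue at $2\beta-1$ equals $-1$, which gives $c=-\prod_{j\in I}\big(-\frac{2\beta+j}{j+1}\big)$. Hence
$$G(0)=\frac1{2\beta-1}\prod_{j\in I}\Big(\frac{2\beta+j}{j+1}\Big)^2.$$

Equality in the Cauchy–Schwarz step holds when $\phi_\psi$ equals $Q$ on $[-1,1]$ and $|t|^{-2\beta}$ elsewhere. This function is a limit in $L^2(|t|^{2\beta}dt)$ of smooth, even, compactly supported functions that equal $Q$ on $[-1,1]$. Since $\beta>1/2$, the values $\psi(0)$ converge as well. So $\pi C_I^2\ge G(0)$, and (4.7) gives $\pi C_I^2=\pi B(w)^2=G(0)$.

Finally, $\phi_w(1-)=1-\sum_jq_j=-\lim_{z\to\infty}zG(z)=-c\ne0$. □

*Proof of Proposition 3.2.* The Bohr–Favard inequality, see [12], states that $\sup|\psi|\le F_\beta\sup|\psi^{(\beta)}|$ for a bounded function $\psi$ with no spectrum in $(-1,1)$. Hence $C_\emptyset\le F_\beta$.

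For the converse consider the Euler spline
$$\frac4\pi\sum_{i\ge0}\frac{(-1)^{i(\beta+1)}\cos((2i+1)y)}{(2i+1)^{\beta+1}}.$$
It equals $F_\beta$ at zero, and its derivative of order $\beta$ is $\pm1$ almost everywhere. Mollify it with an even mollifier, multiply by $\rho(\varepsilon\,\cdot)$, and replace $y$ by $y/(1-\varepsilon)$. The result belongs to $\mathcal S_\emptyset$. By (4.8), letting first $\varepsilon$ and then the width of the mollifier tend to zero gives $C_\emptyset\ge F_\beta$.

For the last claim, let $\phi_\psi$ be smooth and even, with $1_{[-1,1]}\le\phi_\psi\le1_{[-1-\eta,1+\eta]}$. Then $\psi\in\mathcal S_{\{0\}}$, $\psi(0)\ge1/\pi$ and $N(\psi)\le(1+\eta)^{\beta+1}/(\pi(\beta+1))$. Now let $\eta\to0$. □

*Proof of Theorem 2.4.* Take the kernel of Lemma 4.5 with $I=J(x)$. The sum in Lemma 4.3 is zero if $x=0$. If $x\neq0$, it is $o(1)$ by the Riemann–Lebesgue lemma. Hence on $\Omega_n$ the conditional bias is at most $(C_{J(x)}L+o(1))h^\theta$, and $h^2\sim\sigma^2/\log n$.

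By (4.4) the conditional variance is at most
$$Kn^{-1}h^{-2}e^{\tilde v/h^2}=Kh^{-2}e^{-\sqrt{\log n}}=o(h^{2\theta}).$$
For large $n$ truncation does not increase the error, and it makes the contribution of the complement of $\Omega_n$ of order $O(n^{-1/8}\log^2n)$. This proves the upper bound.

For the lower bound, let $\vartheta_\pm$ be points of a Hilbert space and let $\mathrm P_\pm$ be two laws. Integrating the inequality $\|T-\vartheta_+\|^2+\|T-\vartheta_-\|^2\ge\frac12\|\vartheta_+-\vartheta_-\|^2$ against $\min(\mathrm P_+,\mathrm P_-)$ gives
$$\max_\pm\mathrm E_\pm\|T-\vartheta_\pm\|^2\ge\tfrac14\|\vartheta_+-\vartheta_-\|^2\big(1-d_{TV}(\mathrm P_+,\mathrm P_-)\big).\tag{4.9}$$
Apply this to the values $f_\pm(x)$ from Lemma 4.4. The lower limit of the normalised minimax risk is then at least $\psi(0)^2$. The supremum of this quantity over the functions $\psi$ allowed in that lemma is $C_{J(x)}^2L^2$. □

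*Proof of Corollary 2.3.* The first claim follows from the bias and variance bounds just proved and Chebyshev's inequality. For the second, use Lemma 4.4 with $\psi(0)>(1-\varepsilon)C_{J(x)}L$. By part (i) of that lemma, under either law the interval contains both $f_+(x)$ and $f_-(x)$ with probability at least $1-2\gamma-o(1)$. Part (iii) then bounds its length from below. □

*Proof of Theorem 2.5.* Take $h^2=g^2=\sigma^2/(\log n-\sqrt{\log n})$. On $[-1,1]$ let $\phi_w=1$ and $\phi_k(t)=(2\beta+1)|t|^{2\beta}$. Let $\check p$ be $p_{ng}$ truncated to $[p_{\min},p_{\max}]$, and let $\check f$ be given by (1.2) with $\check p$ in place of $\hat p_{ng}$.

For $|t|\le1/h$, the variable $\xi(t)=(\phi_{emp}(t)-\phi_X(t))e^{\sigma^2t^2/2}$ has mean square at most $e^{-\sqrt{\log n}}$. All stochastic terms below are therefore smaller than any power of $h$.

Write $N(f)^2=N_0^2+N_1^2$, where the two terms come from $|t|\le1/h$ and $|t|>1/h$. By the Cauchy–Schwarz inequality,
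$$|\mathrm E[p_{ng}]-p|^2=\frac{(1-p)^2(2\beta+1)^2h^{4\beta+2}}4\Big|\int_{-1/h}^{1/h}|t|^{2\beta}\phi_f(t)dt\Big|^2\le(1-p)^2\pi(2\beta+1)N_0^2h^{2\beta+1}.$$
This gives the upper bound for $p$.

For $|t|\le1/h$,
$$\phi_{\check f}(t)-\phi_f(t)=\frac{(p-\check p)(1-\phi_f(t))+\xi(t)}{1-\check p}.$$
Since $\int|\phi_f|^2$ is bounded, $\frac1{2\pi}\int_{-1/h}^{1/h}|1-\phi_f|^2\sim1/(\pi h)$. Also $(1-p)/(1-\check p)$ is bounded, and it is $1+o(1)$ outside an event of probability smaller than any power of $h$. So these frequencies contribute at most $((2\beta+1)N_0^2+o(1))h^{2\beta}$ to the mean integrated squared error. The remaining frequencies contribute at most $N_1^2h^{2\beta}$. This gives the upper bound for $f$.

For the lower bounds, use Lemma 4.4 with $x=0$ and $\psi\in\mathcal S_{\{0\}}$. Let $\phi_\psi$ approach $\gamma_01_{[-1,1]}$, with $N(\psi)\uparrow L$. Then $\gamma_0^2\to\pi(2\beta+1)L^2$ and $\int\psi^2\to(2\beta+1)L^2$. Moreover, $\omega^{-\theta-1}=\omega^{-\beta-1/2}$ and $\int\psi_\omega^2=\omega^{-2\beta}\int\psi^2$. Applying (4.9) to $p_\pm$ and to $f_\pm\in L^2$ finishes the proof. □
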